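\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NS}{\mathop{\rm NS}}
\newcommand{\rk}{\mathop{\rm rank}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Picard numbers of smooth quintics]{Smooth quintic surfaces attain every Picard number up to 41, and 43 infinitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29; 11G25, 14C22, 14D07, 14J27, 14J28}
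\keywords{Quintic surface, Picard number, K3 surface, complex multiplication, $p$-adic periods}

\begin{abstract}
We prove that each of the integers $1,\dots,41$ and $43$ is the Picard number of a smooth complex quintic surface. Except possibly for $38$, each of them is attained by infinitely many non-isomorphic surfaces. In particular this holds for $43$, the largest value known. The values $42$, $44$ and $45$ remain open.
\end{abstract}
\maketitle

\section{Introduction}

The Picard number of a complex quintic surface is at most $h^{1,1}=45$. Sch\"utt showed that all values occur if one allows rational double points and passes to the minimal resolution \cite{S}. For smooth quintics in $\PP_3$ much less is known. Rams and Sch\"utt proved that Barth's quintic has Picard number $41$ \cite{RS}. Recently Yu and Zhu found a pencil of quintics with $85$ lines and showed, with computer assistance, that one member has Picard number $43$; they remark that some other members do as well \cite{YZ}. Here we determine the set of Picard numbers of smooth quintics up to the three values $42,44,45$ (Theorem \ref{thm}). We also show that Picard number $43$ occurs infinitely often in the pencil of Yu and Zhu, where it is governed by complex multiplication (Theorem \ref{thm2}).

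Section \ref{s:fam} places the pencil in a five-dimensional family, whose periods are described in Section \ref{s:per} through two elliptic quotients. Section \ref{s:pencil} gives lower and upper bounds on the pencil. Sections \ref{s:padic} and \ref{s:34} obtain the large Picard numbers by $p$-adic deformation, and Section \ref{s:small} obtains the remaining ones from surfaces with fewer symmetries. All computations can be checked by hand.

\section{A family of quintics with 16 symmetries}\label{s:fam}

Let $A,B$ be a basis of the pencil $\langle x^4+y^4,x^2y^2\rangle$. Unless stated otherwise we take $A=x^4+y^4$ and $B=2x^2y^2$. For a binary quintic $f$ consider
\begin{equation}\label{eq:fam}
S_f:\quad F=q+f(z,w)=0,\qquad q=zA(x,y)+wB(x,y).
\end{equation}
As a quartic in $x,y$, the form $q$ has a multiple root for three values of $(z:w)$, and there it is a square. Let $e(z,w)$ be a cubic with these roots; for the standard basis $e=z(z^2-w^2)$.

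If $ef$ is squarefree, then $S_f$ is smooth. Indeed, at a singular point $(z,w)\ne0$, since $A,B$ are coprime, and $f=q=0$ by Euler's identity in $x,y$. Then either $(x,y)=0$ and $f$ has a multiple root, or $e=0$. Scaling $f$ does not change the surface, so we let $\cM\subset\PP_5$ be the set of classes of $f$ with $ef$ squarefree.

Each $S_f$ is preserved by the group $G$ of order $16$ which acts on $(x,y)$ and is generated by the reflection $\imath:x\mapsto-x$, the exchange $x\leftrightarrow y$ and the scalar $i$. It contains six reflections, and its ring of invariants is $\C[A,B]$.

With the tetrahedral quartics $\Phi,\Psi=x^4\pm2\sqrt{-3}\,x^2y^2+y^4$, the pencil of \cite{YZ} can be written as
\begin{equation}\label{eq:pencil}
S_t:\quad z\Phi-w\Psi+zw(z^3-tw^3)=0,\qquad t\neq0,1.
\end{equation}
Here $e=z^3-w^3$ and $S_t\cong S_{1/t}$. The member treated in \cite{YZ} is $S_{-8}$. We also need the elliptic curves
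\[
E:\ Y^2=X^3+X,\qquad E_\tau:\ Y^2=X(X^2+2X+\tau).
\]

\begin{Theorem}\label{thm}
Let $1\le n\le41$ or $n=43$. Then there is a smooth complex quintic surface with Picard number $n$. If $n\ne38$, there are infinitely many pairwise non-isomorphic ones.
\end{Theorem}

\begin{Theorem}\label{thm2}
\begin{enumerate}
\item One has $\rho(S_t)\ge43$ if and only if $E_{1/(1-t)}$ has complex multiplication by $\Q(i)$. These $t$ are dense in $\C$, and $\rho(S_t)=43$ for infinitely many of them.
\item The surfaces with $\rho=41$ are Zariski dense in a three-dimensional subvariety of $\cM$.
\item The surfaces with $\rho=40$ are Zariski dense in $\cM$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The statement one would like is that all of $1,\dots,45$ occur. We do not prove this, and we do not raise the record value $43$ of \cite{YZ}. We do not know whether $42$, $44$ or $45$ occurs.
\end{Remark}

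The proofs rest on a splitting of the cohomology. One part has the period map of eight points on a line, so algebraic classes can be created there freely. The other part is controlled by reduction modulo primes. Quotient surfaces and reduction are used in this way in \cite{RS} and \cite{YZ}. Our $p$-adic arguments use the method of Maulik and Poonen \cite{MP}, and are related to the arithmetic deformations of \cite{S}.

\section{Periods -- two elliptic quotients}\label{s:per}

\subsection{}
We recall some standard facts \cite[Ch.~5, 6]{Vo}. Let $S=\{F=0\}$ be a smooth quintic with Jacobian ring $R$. Residues identify $H^{2,0}$, $H^{1,1}_{\rm prim}$, $H^{0,2}$ with $R_1,R_6,R_{11}$. A linear map fixing $F$ acts on cohomology by its action on $R$, twisted by its determinant. The tangent space to the moduli is $R_5$.

The \emph{periods} of a locally constant class $\gamma$ are the functions $P_\gamma(l)=\langle\gamma,\mathrm{Res}\,l\Omega/F\rangle$, for $l\in R_1$. A rational class is algebraic exactly where its periods vanish. If $\gamma\in R_6$, the derivative of $P_\gamma(l)$ in the direction $\theta\in R_5$ is, up to a fixed non-zero factor,
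\begin{equation}\label{eq:der}
\gamma\,\theta\,l\in R_{12}\cong\C.
\end{equation}
We say that $\gamma$ \emph{persists} along a germ $Z$ if its periods vanish on $Z$. For irreducible $Z$, the persisting rational classes form $\NS\otimes\Q$ of a very general member. If the Kodaira--Spencer map of $Z$ is non-zero, the very general members fall into infinitely many isomorphism classes.

\subsection{}
Now let $S=S_f$. The forms given by $x,y$ are odd under $-1\in G$, and those given by $z,w$ transform by $\det$. Write
\[
H^2(S,\Q)=W\oplus V\oplus N,
\]
where $W$ is the odd part for $-1$, $V$ is the $\det$-part, and $N$ is the sum of the other isotypic parts. Then $N$ is algebraic. The fixed locus of $-1$ is a line and five points, so $\dim W=24$. As a Hodge structure $W\cong U^2$, where $U=W^{\imath}$. This is a six-dimensional $\Q(i)$-vector space with the single $2$-form $x$.

In $R$ we have $A=-f_z$, $B=-f_w$ and $q=0$. Hence $R^G$ is a quotient of $\C[z,w]/(f)$. The invariant part of the Jacobian ideal in degrees $5$ and $6$ is spanned by the multiples of $F_z,F_w,q$ by forms in $z,w$. Counting dimensions gives
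\[
R^G_5=\C[z,w]_5/(f),\qquad V^{1,1}=R^G_6=\C[z,w]_6/(f).
\]
The first space is the tangent space of $\cM$, so each isomorphism class occurs only finitely often in $\cM$. The second gives $\dim V=9$ and $\dim N=20$. Thus
\begin{equation}\label{eq:rho}
\rho(S_f)=20+4u+v,
\end{equation}
where $u\le5$ is the $\Q(i)$-dimension of the algebraic part of $U$, and $v\le5$ is the dimension of the algebraic part of $V$.

Let $\lambda_1,\dots,\lambda_5\in\C^2$ represent the roots of $f$. For $\delta\in V^{1,1}$, $\theta\in R_5^G$ and $l\in\langle z,w\rangle$, the derivative \eqref{eq:der} takes the form
\begin{equation}\label{eq:derV}
\sum_{k=1}^5c_k\,(\delta\theta l)(\lambda_k).
\end{equation}
All $c_k$ are non-zero because the pairing on $R_6^G$ is non-degenerate. In particular $v=0$ at a very general point.

\subsection{}
Put $w=1$ and consider the elliptic surfaces over the $z$-line
\[
J:\ Y^2=X^3+e(z)f(z)X,\qquad \cE:\ Y^2=f(z)\,e(X)\,(X-z).
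\]
The first is a K3 surface with eight fibres of type $III$ (cf.~\cite{Ko}). The second has zero section $X=z$, fibres $I_2$ at the roots of $e$, fibres $I_0^*$ at the roots of $f$, and $p_g=2$. Both form smooth projective families, also in characteristic $p>3$, as long as $ef$ is squarefree. The \emph{essential part} of $H^2$ is the orthogonal complement of the zero section and the fibre components. It has dimension $12$ for $J$ and $9$ for $\cE$.

Let $C$ be the curve $\nu^4=ef$. Then $J$ is birational to $(C\times E)/\mu_4$. Its essential part is therefore identified with the part $H_1(C,\Q)^-$ on which $\nu\mapsto-\nu$ acts as $-1$, and its periods are those of $dz/\nu$, up to a constant.

\begin{Lemma}\label{lem:per}
The Mordell--Weil ranks of $J$ and $\cE$ are $2u$ and $v$. Locally on $\cM$, the variations $U$ and $V$ are the essential parts of $J$ and $\cE$. The periods of a $\Q(i)$-basis of $U$ define a local isomorphism $\cM\to\PP_5$.
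\end{Lemma}

\begin{proof}
An $\imath$-invariant dominant map $S\dashrightarrow J$ is given by $X=(1-z^2)y^2$, $Y=(1-z^2)y(zx^2+y^2)$. Next put $X=-B/A$. Then $f=A(X-z)$, and $A^3e(X)$ is the square of a sextic which transforms by $\det$. This gives a dominant map $S\dashrightarrow\cE$ which is invariant under $\ker(\det)$. The $2$-forms of $J$ and $\cE$ pull back to those of $U$ and $V$, so the transcendental parts correspond. The Shioda--Tate formula gives the first claim.

By Deligne and Mostow \cite[Prop.~3.9]{DM}, the periods of $dz/\nu$ on $H_1(C,\Q)^-$ define a local isomorphism from the moduli space of eight points to $\PP_5$. The roots of $ef$ identify $\cM$ locally with that space. So $u=v=0$ at a very general point, and the other claims follow.
\end{proof}

Thus a $k$-dimensional $\Q(i)$-space of algebraic classes in $U$ persists along a smooth germ of codimension $k$, which is linear in the period coordinates. No further class of $U$ persists along it.

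\subsection{}\label{ss:lines}
For $M\in\mathrm{GL}_2$, the line $\ell=\{(x,y)=M(z,w)\}$ lies on $S_f$ if and only if $f=-q|_\ell$. We have $\ell^2=-3$. For $1\neq g\in G$, the number $\ell\cdot g\ell$ is $1$ if $g$ is a reflection and $0$ otherwise. So the intersection form on the orbit of $\ell$ is given by the element $-3+\sum(\text{reflections})$ of $\Q[G]$. It acts as $-3$ on the odd part and as $-9$ on $\det$. Hence $\ell$ yields a two-dimensional $\Q(i)$-space $\Lambda_\ell\subset U$ and a class $0\ne\delta_\ell\in V$.

Since $\ell$ is rigid on $S$, varying $M$ gives a smooth three-dimensional germ $\cL\subset\cM$. Its tangent space is the degree $5$ part of the ideal $(q_x|_\ell,q_y|_\ell)$, modulo $f$. By dimension, $\cL$ is the locus where $\Lambda_\ell$ persists.

\section{The pencil -- lower and upper bounds}\label{s:pencil}

An element of order $3$ of the binary tetrahedral group, combined with $(z,w)\mapsto(\omega z,\omega^2w)$ for $\omega=e^{2\pi i/3}$, acts on $S_t$ and normalises $G$. Its fixed part $V_0\subset V$ has no $2$-forms, and $V_0\otimes\C=\langle z^6,z^3w^3,w^6\rangle$. So $v\ge3$.

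\begin{Lemma}\label{lem:CM}
On $S_t$ we have $u=5$ if $E_{1/(1-t)}$ is isogenous to $E$, and $u=4$ otherwise.
\end{Lemma}

\begin{proof}
Through $\tau=z^3$, the surface $J$ dominates the K3 surface $Y^2=X^3+\tau^3(\tau-1)(\tau-t)X$. The latter is dominated by $C'\times E$, where $C'$ is the curve $\nu^4=(\tau-1)(\tau-t)/\tau$, and its $2$-form involves the differential $d\tau/(\tau\nu)$ of $C'$. With $D=\tau-t/\tau$ we have
\[
D^2=(\nu^4+1+t)^2-4t,\qquad d\tau/(\tau\nu)=4\nu^2d\nu/D.
\]
For each root $c$ of $c^2=1-t$, the functions $(\nu+c/\nu,\,D/\nu^2)$ map $C'$ to the curve $Y^2=X^4-4cX^2+4$, which is isogenous to $E_{1/(1-t)}$. The differential $dX/Y$ pulls back to $(\nu^2-c)\,d\nu/D$, and the two pull-backs add up to $2\nu^2d\nu/D$. So an algebraic correspondence identifies the transcendental parts of $J$ and of $E_{1/(1-t)}\times E$. The first has rank $12-2u$. The second has rank $2$ if the curves are isogenous, and rank $4$ otherwise.
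\end{proof}

By \eqref{eq:rho} this proves Theorem \ref{thm2}\,(1), apart from its last assertion. The curve $E_{1/9}$ is $2$-isogenous to $Y^2=X(X-4)(X-8)$, so $u=5$ on $S_{-8}$. For this member we need an upper bound at a prime which is inert in $\Q(i)$.

\begin{Proposition}\label{prop:19}
For $t=-8$, the reduction of $J$ to $\bar\F_{19}$ has Picard number $22$, and the reduction of $\cE$ has Mordell--Weil rank $3$.
\end{Proposition}

\begin{proof}
The curve $E$ is supersingular at $19$, so all of $H^2(E\times E)$ becomes algebraic. Specialising the correspondence of Lemma \ref{lem:CM} gives the first claim.

A Weierstrass form of $\cE$ is $fY^2=X^3-3zX+z^3+1$. This is the base change by $\tau=z^3$ of the rational elliptic surface
\[
(\tau+8)Y^2=X^3-3\tau X+\tau(\tau+1),
\]
which has fibres $II,II,I_2,I_0^*$ and rank $3$. The rest of the essential part consists of two three-dimensional eigenspaces, one for each cubic character $\chi$ of $\F_{19}^*$. By the Lefschetz formula, Frobenius acts on them with trace
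\[
T=-\sum_{\tau\in\F_{19}^*}\chi(\tau)\Bigl(\frac{\tau+8}{19}\Bigr)a(\tau).
\]
Here $a(\tau)$ is the trace of the cubic $Y^2=X^3-3\tau X+\tau(\tau+1)$. The points $0,\infty$ do not contribute, as the local monodromy there has no invariants. The Hasse invariant gives $a(\tau)\equiv4\tau^3(\tau+1)(2\tau^2+3\tau+2)\bmod19$, and $|a(\tau)|\le8$. So for $\tau=1,\dots,18$ the values are
\[
-1,\,-3,\,7,\,-1,\,-1,\,1,\,-4,\,4,\,-5,\,3,\,-4,\,-4,\,-7,\,-5,\,5,\,1,\,-5,\,0.
\]
The sums of $(\frac{\tau+8}{19})a(\tau)$ over the cosets of the cubes represented by $1,2,4$ are $3,12,4$. Up to conjugation, $T=1-8\omega$.

Let $19\alpha_1,19\alpha_2,19\alpha_3$ be the eigenvalues, so $|\alpha_j|=1$. The product $\alpha_1\alpha_2\alpha_3\in\Q(\omega)$ is a unit away from $19$. It is also a unit at both primes above $19$. Indeed $\omega\in\Z_{19}$, each of the two eigenspaces has $h^{2,0}=h^{0,2}=1$, and the Newton and Hodge polygons have the same end points \cite{Ma}. So the product lies in $\mu_6$.

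Suppose that $\alpha_1$ is a root of unity. If a second $\alpha_j$ were one, all three would be, and $19$ would divide $T$. Hence $\alpha_1\in\Q(\omega)$, that is, $\alpha_1\in\mu_6$. The number $b=T-19\alpha_1$ satisfies $b=\alpha_2\alpha_3\bar b$ with $\alpha_2\alpha_3\in\mu_6$. Writing $b=b_0+b_1\omega$, this forces $b_0/b_1\in\{0,\infty,\pm1,2,\frac12\}$. But the six possibilities for $(b_0,b_1)$ are
\[
(-18,-8),\ (20,-8),\ (1,-27),\ (1,11),\ (20,11),\ (-18,-27).
\]
So the two eigenspaces contain no algebraic class.
\end{proof}

This recovers $\rho(S_{-8})=43$. It also shows that $v=3$ and $\rho(S_t)=39$ for very general $t$.

\section{Large Picard numbers -- $19$-adic deformation}\label{s:padic}

We use the $p$-adic Lefschetz theorem of Berthelot and Ogus \cite[Thm.~3.8]{BO}, in the form explained in \cite[\S4]{MP}. Consider a smooth projective family of surfaces $X_b$ with good reduction at a $p$-adic point $b_0$, and let $\bar X$ be the geometric special fibre. Near $b_0$, the Gauss--Manin connection identifies de Rham cohomology with the crystalline cohomology of $\bar X$. Each class in $\NS(\bar X)\otimes\Q$ thus has periods, which are convergent power series over a finite extension $K$ of $\Q_p$. The theorem says that $\NS(X_b)\otimes\Q$ is the space of classes whose periods vanish at $b$.

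We fix an isomorphism $\bar\Q_p\cong\C$. For classes coming from $X_{b_0}$, these power series are the Taylor series of the complex periods, up to a constant factor.

\subsection*{Proof of Theorem \ref{thm2}}
Take $p=19$ and $b_0=S_{-8}$. By Proposition \ref{prop:19}, the essential part of $\NS(\bar J)\otimes\Q$ is a six-dimensional $\Q(i)$-space which spans the essential cohomology. The periods of a basis define a $p$-adic analytic map to $\PP_5$. It is a local isomorphism by Lemma \ref{lem:per}. It sends $b_0$ to a $\Q(i)$-rational point, since $u=5$ there.

We obtain analytic coordinates centred at $b_0$ in which \emph{all small points of $\Q(i)^5$ have $u=5$}. The locus where a $\Q(i)$-space of algebraic classes of $b_0$ persists is a linear subspace defined over $\Q(i)$.

(1) By Lemma \ref{lem:CM} the pencil is such a line. It has infinitely many $\Q(i)$-points near $b_0$. They have $v=3$ by Proposition \ref{prop:19}, hence $\rho=43$.

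(3) The essential part of $\NS(\bar\cE)\otimes\Q$ is $V_0$. Let $D(\theta):V_0\otimes K\to K^2$ be the derivative of its periods in the direction $\theta$. As coordinates on $V_0\otimes K$ we use the values at $(1,0)$, $(0,1)$ and $(-2,1)$; the last is also the value at $(-2\omega^{\pm1},1)$. Then \eqref{eq:derV} reads
\[
D(\theta)=\begin{pmatrix}a&0&c\\0&b&d\end{pmatrix},
\]
where $a,b,c,d$ are independent linear forms in $\theta$, and $a,b$ are non-zero multiples of $\theta(1,0)$, $\theta(0,1)$. For $ab\ne0$ the kernel is the point $(c/a:d/b:-1)$ of $\PP(V_0\otimes K)$. It depends non-trivially on $\theta$.

A non-constant rational function cannot take values in $\Q_p$ on an open subset of $\Q_p(i)^5$. Otherwise its derivatives in directions $\xi$ and $i\xi$ would both lie in $\Q_p$, and so would vanish, because $i\notin\Q_p$. Hence $D(\theta)$ is injective on $V_0\otimes\Q_p$ for all $\theta$ in a non-empty open subset of $\Q_p(i)^5$.

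Take $\theta\in\Q(i)^5$ in this subset. The period map of $V_0$ at the point $p^k\theta$, divided by $p^k$, tends to $D(\theta)$ as $k\to\infty$. So it is injective on $V_0\otimes\Q_p$ for large $k$. These points have $u=5$ and $v=0$, hence $\rho=40$. An analytic function vanishing at all of them vanishes on the lines spanned by a Zariski dense set of $\theta$, so it is zero. This gives the density.

(2) In eigencoordinates for the automorphism of order $3$ we can write $\Phi=y(y^3+\alpha x^3)$ and $\Psi=x(x^3+\beta y^3)$. On the line $(x,y)=(m_1z,m_2w)$ we then have
\[
q=zw\bigl((\alpha m_2-m_1)m_1^3z^3+(m_2-\beta m_1)m_2^3w^3\bigr).
\]
For suitable $m_1,m_2\neq0$ this line $\ell$ lies on $S_{-8}$. By \ref{ss:lines}, the germ $\cL$ is a three-dimensional linear subspace defined over $\Q(i)$.

On $\cL$ we have $f(1,0)=-\Phi(M(1,0))$ and $f(0,1)=\Psi(M(0,1))$. As $\Phi,\Psi$ have simple roots, neither $a$ nor $b$ vanishes identically on the tangent space of $\cL$. For a $\Q(i)$-rational $\theta$ in this space with $ab\ne0$, the period map of $V_0$ at $p^k\theta$ has rank $2$ for large $k$. Its kernel contains $\delta_\ell$, so $v=1$ and $\rho=41$. Density in $\cL$ follows as before. \qed

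\begin{Corollary}\label{cor}
Each of $32,33,36,37,39,40,41,43$ occurs for infinitely many smooth quintics.
\end{Corollary}

\begin{proof}
It remains to treat the first four values. Start from a complex surface with $u=5$ and $v=0$. Choose a $\Q(i)$-space of algebraic classes in $U$ of dimension $3$ or $4$. A very general point of the germ along which it persists has $\rho=32$ or $36$. Starting from a point of $\cL$ with $u=5$ and $v=1$, and a subspace containing $\Lambda_\ell$, we get $33$ and $37$.
\end{proof}

\section{Picard numbers 34 and 38}\label{s:34}

Here we need $v=2$. After a change of coordinates we may take
\[
q=4zxy(x^2+y^2)+w(x^2-y^2)^2,\qquad e=z(z^2+w^2).
\]
Let $\kappa^3+2\kappa^2+3\kappa+4=0$, and put $\mu=2\kappa^2+3\kappa$ and $m=\kappa\mu$. We consider $S^*=S_f$ for
\[
f=w(mz^2-w^2)(m^2z^2+w^2).
\]
One checks that $m^2-m=4\mu-2\mu^2$ and $m^3=-\mu^4-4\mu^3$. These equations say that $S^*$ contains the line $\ell=\{x=w,\ y=\mu z\}$.

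We use two primes of $\Q(\kappa)$. At the first, above $13$, we have $(\kappa,\mu,m)\equiv(2,1,2)$. At the second, above $7$, we have $\kappa^2\equiv\kappa+1$ and $m\equiv-2$. The form $ef$ is squarefree modulo both.

For a linear map $g(z,w)=(w+az,\ m'z+bw)$ put
\[
f_g=\bigl(m'z^2+(b-a)zw-w^2\bigr)\cdot(e\circ g).
\]
The first factor gives the fixed points of $g$ on $\PP_1$. Hence $X=g(z)$ defines a section of the surface $\cE$ attached to $f_g$. The surface $S^*$ corresponds to $(m',a,b)=(m,0,0)$.

\subsection{Two K3 quotients of $\cE$}
Replace $z$ by $iz$, and put $r=-1/m$ and $h(\tau)=(\tau-r)(\tau-r^2)$. For $S^*$, the surface $\cE$ becomes
\[
h(z^2)Y^2=X(X-1-z)(X-1+z).
\]
The sections given by $g$ and by $\ell$ have
\[
X=\frac{r(1-z^2)}{r-z^2},\qquad X=-(1-z^2)\frac{B|_\ell}{f},
\]
where $B|_\ell$ has no root in common with $f$. Both are disjoint from the zero section and meet the non-identity components of the three $I_2$ fibres. The first meets a non-identity component in three of the $I_0^*$ fibres (at $\pm r,\infty$), and the second in none. By Shioda's formula \cite{Sh} their heights are $6-\frac32-3=\frac32$ and $6-\frac32=\frac92$. The ratio is not a square, so they are independent and $v\ge2$.

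The generic fibre is $2$-isogenous to the twist of $E_{z^2}$ by $h(z^2)$. So $v$ is the sum of the Mordell--Weil ranks of the K3 surfaces
\[
Y_j:\quad Y^2=\tau^jh(\tau)\,X(X^2+2X+\tau),\qquad j=0,1.
\]
Their singular fibres are $I_2,I_1,2I_0^*,III^*$ and $I_2^*,I_1,2I_0^*,III$. Thus $\rho(Y_0)\ge18$, $\rho(Y_1)\ge17$ and $v=\rho(Y_0)+\rho(Y_1)-35$. We will use the Hasse invariant of $E_\tau$, which is
\[
1+5\tau\quad(p=7),\qquad\quad 12+12\tau+9\tau^2+7\tau^3\quad(p=13).
\]

\begin{Lemma}\label{lem:v2}
We have $\rho(Y_0)=18$ and $\rho(Y_1)=19$. In particular $v=2$ on $S^*$.
\end{Lemma}

\begin{proof}
Let $h$ vary among monic quadratics, parametrised by
\[
h(0)=(\alpha-\beta)^2,\qquad h(1)=(1-\alpha-\beta)^2.
\]
A period of $E_\tau$ is $\varpi(\tau)={}_2F_1(\frac14,\frac34;1;\tau)$, the Legendre function of degree $-\frac14$ at $1-2\tau$. The addition theorem for Legendre functions \cite[\S15.71]{WW} shows that, for small $\alpha,\beta>0$, the integral of $\varpi(\tau)\,d\tau/\sqrt{-h(\tau)}$ between the roots of $h$ is $\pi\varpi(\alpha)\varpi(\beta)$. This integral is a period of $Y_0$, and its analytic continuations span a space of dimension $4$. So the essential part of $Y_0$, which has rank $4$, is isomorphic to $H^1(E_\alpha)\otimes H^1(E_\beta)$ as a complex local system, with matching $2$-forms. The latter system is absolutely irreducible, so a multiple of the isomorphism is rational. It is then an isomorphism of Hodge structures. It therefore suffices to show that, for our $h$, the curves $E_\alpha$ and $E_\beta$ are not isogenous.

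Modulo $13$ we have $r=6$, $h(0)=8$ and $h(1)=6$. So we can take $\alpha=7+3\sqrt2$ and $\beta=7+\sqrt2$. The Hasse invariants are $5\sqrt2$ and $-2\sqrt2$, with norms $2$ and $5$. Traces over $\F_{169}$ are even, so they lie in $\{2,-24\}$ and $\{18,-8\}$ respectively. Both curves are ordinary. Their endomorphism fields $\Q(\sqrt{-d})$ have $d\in\{42,1\}$ and $d\in\{22,17\}$. So they are not isogenous, and $\rho(Y_0)=18$.

It follows that $\rho(Y_1)\ge19$. To exclude $20$ we use the method of van Luijk \cite{vL} and Kloosterman \cite{Kl}. The Hasse invariant of $Y_1$ is the coefficient of $\tau^{(p-1)/2}$ in the product of $h^{(p-1)/2}$ with the Hasse invariant of $E_\tau$. For $p=7$ we have $h=1+\tau+\tau^2$ and $h^3=1+3\tau+6\tau^2+0\cdot\tau^3+\cdots$, which gives $2$. For $p=13$ we rescale $h$ to $1-2\tau+5\tau^2$. Then $h^6$ has coefficients $8,8,11,2$ in degrees $3,4,5,6$, which gives $-2$.

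If $\rho(Y_1)=20$, both reductions therefore have Picard number $20$. Their transcendental Frobenius factors are $T^2-a_pT+p^2$, with $a_p\equiv\pm2\bmod p$ and $|a_p|\le2p$. By the Artin--Tate formula, the discriminant of the geometric N\'eron--Severi lattice is $a_p^2-4p^2$ up to squares \cite[\S4]{RS}. Up to sign this gives $3,19,115$ or $13$ at $p=7$, and $42,451,555$ or $1$ at $p=13$. Both would have to be the square class of $\NS(Y_1)$, which is impossible.
\end{proof}

\subsection{A curve through $S^*$}
Let $Z$ be the germ of those $(m',a,b)$ for which $f_g\in\cL$. Both sections extend along $Z$.

\begin{Lemma}\label{lem:Z}
The germ $Z$ is a smooth curve, and $u=4$ on $S^*$. The algebraic part of $U$ is $\Lambda_\ell\oplus\Lambda'$, where the periods $P_1,P_2$ of a $\Q(i)$-basis of $\Lambda'$ define an immersion $(P_1:P_2):Z\to\PP_1$.
\end{Lemma}

\begin{proof}
Modulo $13$, with $w=1$, we have $q_x|_\ell=4(1+z^2)^2$ and $q_y|_\ell=16z^3$. So the tangent space of $\cL$ is the kernel of $\sum\theta_kz^k\mapsto(\theta_2-2\theta_0,\ \theta_1-\theta_5)$. The derivatives of $f_g$ with respect to $m',a,b$ are
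\[
12z^4-3z^2,\qquad 8z^5-2z^3-4z,\qquad 12z^3-3z.
\]
Their images are $(-3,0)$, $(0,1)$, $(0,-3)$. Hence $Z$ is a smooth curve along which both $a+b$ and $a-b$ have non-zero derivative. This remains true in characteristic zero.

Choose a coordinate $\xi$ on $\PP_1$ in which $g$ is $\xi\mapsto k\xi$. We can scale it so that the roots of $f_g$ and $e$ are
\[
0,\ \infty,\ s,\ s^{-1},\ 1+d\qquad\text{and}\qquad ks,\ ks^{-1},\ k(1+d),
\]
with $1+d$ the root which specialises to $w=0$. On $S^*$ we have $k=-1$, and $d=0$ by the symmetry $z\mapsto-z$. To first order, $k+1$ is a non-zero multiple of the trace $a+b$. The pair $(s,d)$ and the pair $(m',a-b)$ are both local coordinates for the position of the two fixed points relative to the roots of $e$. As $d$ vanishes for $a=b$, it is a unit times $a-b$. So both $k$ and $d$ have non-zero derivative along $Z$.

The involution $\xi\mapsto k/\xi$ exchanges three pairs of the eight points, and also the fourth pair if $d=0$. Take a coordinate $\eta$ in which it is $\eta\mapsto-\eta$. The points become $\pm\eta_1,\pm\eta_2,\pm\eta_3,d'\pm\eta_4$, where $d'$ is a unit times $d$. For $d'=0$ the curve $C$ has the involution $(\eta,\nu)\mapsto(-\eta,\nu)$. Its quotient is $\nu^4=\prod_j(\tau-\eta_j^2)$, so its fixed part $\Lambda'\subset H_1(C,\Q)^-$ has dimension $2$ over $\Q(i)$. The period of $d\eta/\nu$ over a cycle in $\Lambda'$ is odd in $d'$. In particular $\Lambda'$ is algebraic on $S^*$. Expanding the integrand, we find that this period is
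\[
\frac{d'}4\int\frac{d\tau}{(\tau-\eta_4^2)\prod_j(\tau-\eta_j^2)^{1/4}}+O(d'^3).
\]
For a basis of $\Lambda'$ these Euler integrals form, up to a common factor, a fundamental system of a hypergeometric equation in the cross ratio of the $\eta_j^2$. So their quotient has non-zero derivative with respect to the cross ratio.

Up to $O(d^2)$, this is the cross ratio of the values $\infty$, $s+k/s$, $1/s+ks$, $1+k$ of $\xi+k/\xi$. It equals $(s-k)/(ks-1)$. At $k=-1$ its derivative in $s$ vanishes and its derivative in $k$ does not. So $(P_1:P_2)$ is an immersion on $Z$.

In particular no non-zero class of $\Lambda'$ persists along $Z$, whereas $\Lambda_\ell$ does. Hence $u\ge4$. Finally, $ef$ is an odd polynomial in $z$ on $S^*$. So $z\mapsto-z$ lifts to an automorphism of $J$ which multiplies the $2$-form by a primitive eighth root of unity. Thus $4$ divides the transcendental rank $12-2u$, and $u=4$.
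\end{proof}

\begin{Proposition}\label{prop:34}
The surface $S^*$ has Picard number $38$. Infinitely many smooth quintics have Picard number $34$.
\end{Proposition}

\begin{proof}
The first claim follows from \eqref{eq:rho} and the two lemmas.

The germ $Z$ is algebraic. Choose a number field $K_0\ni i$ over which it is defined, together with a local parameter $\varepsilon$ and all divisor classes on $J,\cE,Y_0,Y_1$ at $S^*$. After renumbering, $P_1/P_2\in K_0[[\varepsilon]]$, with non-zero linear term.

We use a theorem of Charles \cite[Thm.~1]{Ch}. Let $L$ be the field of Hodge endomorphisms of the transcendental part of a K3 surface over a number field. After a finite extension, there is a set of primes of density one at which the Picard number is unchanged if $L$ is CM or the dimension over $L$ is even, and grows by $[L:\Q]$ otherwise. The transcendental ranks of $J,Y_0,Y_1$ are $4,4,3$, and for totally real $L$ the dimension over $L$ is at least $3$. So, after enlarging $K_0$, we find a prime of good reduction with completion $\Q_p$ at which the three Picard numbers are $18,18,20$.

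Apply the theorem of Berthelot and Ogus on $Z$ at this prime. The reduction of $\cE$ has only one additional class. Its periods do not all vanish at $\varepsilon=0$, hence neither for small $\varepsilon$. So $v=2$ for small $\varepsilon$. The reduction of $J$ has no additional class. Since $\Q(i)$ is dense in $\Q_p$, there are infinitely many small $\varepsilon\in\Q_p^*$ with $P_1/P_2\in\Q(i)$. There $P_2\ne0$, so exactly one line of $\Lambda'$ is algebraic. Hence $u=3$ and $\rho=34$.
\end{proof}

\section{The remaining Picard numbers -- fewer symmetries}\label{s:small}

\subsection{Picard numbers 19 to 30}
We return to the standard basis $A,B$. By Section \ref{s:padic} there is a surface $S_f$ with $u=5$ and $v=0$, and one with $u=5$ and $v=1$ which contains a line $\ell$ as in \ref{ss:lines}. We deform either of them, keeping only the dihedral group $H$ generated by $\imath$ and $x\leftrightarrow y$. The deformation space is smooth, with tangent space
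\[
T=T_+\oplus T_-,\qquad T_+=R_5^G,\quad T_-=(x^2+y^2)\,\C[z,w]_3.
\]
The $\det$-part for $H$ is $V\oplus V'$, where $V'\subset N$ and $V'\otimes\C=(x^2+y^2)\C[z,w]_4$. The other $15$ dimensions of $N$ carry no $2$-forms for $H$, and so remain algebraic.

\emph{Classes in $V'$.} Their periods have derivative zero along $T_+$. In $R$ we have $(x^2+y^2)^2=-(f_z+f_w)$. This does not vanish at a root of $f$, since $z=w$ is a root of $e$. So by \eqref{eq:derV} the derivative along $T_-$ is the perfect pairing of $V'\otimes\C$ with binary quartics, evaluated at the products $cl$ of a cubic $c$ and a linear form $l$.

For a pencil of cubics without base points, these products span a hyperplane, which varies with the pencil. Its annihilator is thus a non-constant holomorphic function of the pencil with values in $\PP(V'\otimes\C)$. So it is not a real point for a dense open set of pencils. We call these pencils \emph{good}.

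\emph{Classes in $U$.} The algebraic part $\Lambda_0\subset U$ has dimension $10$ over $\Q$. Write $\Lambda_0\otimes\C=U^{1,1}=U_+\oplus U_-$ for the eigenspaces of $i$. By Lemma \ref{lem:per}, multiplication by $x$ identifies $T_+$ with one of them, say $U_+$. It embeds $T_-$ in $U_-$, because $x(x^2+y^2)c$ is not a multiple of $F_x=4x(zx^2+wy^2)$ for $c\neq0$. So $T\subset U^{1,1}$ is the kernel of a functional $\varphi_0$ which factors through $U_-$. We identify $\Lambda_0\otimes\R$ with $U_-$ by projection.

Let $\Lambda\subset\Lambda_0$ be a rational subspace of dimension $k\le7$, with real orthogonal complement $\Pi$. Suppose that
\begin{enumerate}
\item[(a)] $\varphi_0(\Pi)=\C$;
\item[(b)] no non-zero real class of $V'$ has derivative zero along $\Theta=(\Pi\otimes\C)\cap T$.
\end{enumerate}
By (a), $\Lambda$ persists along a smooth germ of dimension $9-k$ with tangent space $\Theta$. No non-zero vector of $\Pi$ is orthogonal to $\Theta$, since $\varphi_0|_\Pi$ would then be a multiple of a real functional. So no further class of $U$ persists. By (b), no non-zero class of $V'$ persists. For $v=0$ a very general point of the germ thus has $\rho=15+2k$.

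\emph{The line.} For $v=1$, the $H$-orbit of $\ell$ gives a two-dimensional rational subspace of $\Lambda_0$, which spans $\Lambda_\ell$ over $\Q(i)$. We require that $\Lambda$ contain it. This subspace persists along a smooth germ of codimension $2$. The line deforms in codimension at most $2$, so it deforms along that germ. Its $\det$-component for $H$ projects to a non-zero multiple of $\delta_\ell$ in $V$. Together with (b) this gives $\rho=16+2k$.

Pairing with a basis of this subspace defines functionals $\varphi_1,\varphi_2$ on $U_-$, and the requirement reads $\mathrm{Re}\,\varphi_1=\mathrm{Re}\,\varphi_2=0$ on $\Pi$. We claim that $\varphi_1,\varphi_2$ are independent on $T_-$. The first order obstruction to deforming $\ell$ lies in degree $5$ of $\C[z,w]/(F_x|_\ell,F_y|_\ell)$, a Gorenstein ring with socle in degree $6$. If $T_-$ did not map onto this space, then $l\cdot(x^2+y^2)|_\ell$ would vanish in the ring for some linear form $l\neq0$. This is impossible, as the ideal is generated in degree $4$. So $\varphi_0,\varphi_1,\varphi_2$ are independent on $U_-$. For $v=0$ we choose any $\varphi_1,\varphi_2$ with this property.

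\emph{Existence of $\Lambda$.} Choose a complex three-space $\Sigma\subset U_-$ on which $\varphi_0,\varphi_1,\varphi_2$ are coordinates, and such that $\Sigma\cap T_-$ is a good pencil. Let $\Pi_0\subset\Sigma$ be the real span of $(1,0,0)$, $(i,i,0)$, $(0,0,i)$. It satisfies (a) and $\mathrm{Re}\,\varphi_1=\mathrm{Re}\,\varphi_2=0$. It spans $\Sigma$ over $\C$, so its space $\Theta$ projects onto the good pencil, and (b) holds.

Conditions (a) and (b) are open and pass to larger subspaces. Hence a suitable rational $\Lambda$ exists for each $k=2,\dots,7$. This gives infinitely many surfaces for each $\rho=19,\dots,30$.

\subsection{Picard numbers 31 and 35}
We start from the smooth quintic $xy(x^3+y^3)+zw(z^3+w^3)=0$. The group $\mu_3^2$ acts through $\mathrm{diag}(\omega,\omega^{-1})$ on $(x,y)$ and on $(z,w)$. The $2$-forms lie in the rational summands $V_1,V_2$ belonging to the characters $(\pm1,0)$ and $(0,\pm1)$.

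The Jacobian ring is a tensor product. From it one reads off that $\dim V_1=12$, and how $\mu_5$ acts on $V_1$ when it scales $(x,y)$. The fixed part has the basis $x^2yz^3$, $x^2yw^3$, $xy^2z^3$, $xy^2w^3$, and is algebraic. Its complement is an irreducible rational representation of $\mu_{15}$ which contains $2$-forms, so it has no algebraic class. The same holds for $V_2$. Thus $\rho=37$, and $V_1,V_2$ each contain a $\Q(\omega)$-plane of algebraic classes.

Now add a very general combination of $j$ of the four invariant monomials $xyz^3$, $xyw^3$, $zwx^3$, $zwy^3$. In $R$ we have $z^6=w^6=-4z^3w^3$. For $\delta=x^2y(\alpha z^3+\beta w^3)$, the derivatives of $P_\delta(y)$ along the first two monomials are therefore proportional to $-4\alpha+\beta$ and $\alpha-4\beta$. So each monomial lowers the $\Q(\omega)$-dimension of the algebraic part of $V_1\oplus V_2$ by at least one.

Conversely, if $xyz^3$ is not used, the surface contains the three lines $w=x^3+y^3=0$. If $xyw^3$ is not used, it contains the three lines $z=x^3+y^3=0$. The components of these two triples in $V_1$ have Hermitian Gram matrix proportional to $\left(\begin{smallmatrix}-4&1\\1&-4\end{smallmatrix}\right)$, so they are independent. The same applies to $V_2$. Hence $\rho=37-2j$, and $j=1,3$ give $35$ and $31$.

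\subsection{Picard numbers 1 to 19}
We use quintics which are even in $x$, near the smooth quintic
\[
F_0=x^4y+y^4z+z^4w+w^5.
\]
The involution $\imath$ fixes a plane quintic and a point. So its eigenspaces $H^+,H^-$ have dimensions $21,32$, and they have $h^{2,0}=1,3$.

Multiplication by $x$ maps the even part of $R_5$ onto the odd part of $R_6$. So the period map of $H^+$ is a submersion to its $18$-dimensional period domain. In that domain, the points with exactly $n-1$ independent primitive Hodge classes are dense for each $n=1,\dots,19$. Choose $F$ near $F_0$ such that $H^+$ has exactly $n$ independent algebraic classes. Let $F^\varepsilon$ arise from $F$ by replacing $x^2$ with $x^2+\varepsilon w^2$. This does not change the quotient by $\imath$, so $H^+$ is constant in $\varepsilon$. It remains to show that $H^-$ has no algebraic class for very general $\varepsilon$.

We use a cyclotomic action, as in \cite{Sh81}. For $\zeta$ of order $64$, the map $\mathrm{diag}(\zeta,\zeta^{-4},\zeta^{16},1)$ fixes $F_0$, and its $32$nd power is $\imath$. So $H^-$ is one-dimensional over $\Q(\zeta)$ at $F_0$, and hence an isotypic Hodge structure. It is irreducible because $32$ and $3$ are coprime.

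By the theorem of the fixed part, the classes in $H^-$ with finite monodromy orbit in the family $F_0^\varepsilon$ form a locally constant Hodge substructure. It is not all of $H^-$, because the derivative of the form $w$ is a multiple of $x^2yw^3\neq0$ in $R_6$. So it is zero.

The monodromy group of $F_0^\varepsilon$ is generated by finitely many loops. For $F$ close to $F_0$, the same loops avoid the singular members of $F^\varepsilon$ and act in the same way. So no non-zero class of $H^-$ has finite orbit in the family $F^\varepsilon$. Algebraic classes of a very general member do have finite orbit. Hence these members have $\rho=n$, and their moduli vary with $\varepsilon$.

\subsection*{Proof of Theorem \ref{thm}}
This section gives infinitely many surfaces for $n\le31$ and $n=35$. Proposition \ref{prop:34} covers $34$ and $38$, and Corollary \ref{cor} covers the other values. \qed

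\end{document}
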